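\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\Q}{Q_{1/N}}
\begin{document}

\noindent
{\large\bf Strict deformation quantization of the state space of $M_k(\C)$ from the binomial theorem, with an application to the Curie--Weiss model}

\bigskip
\noindent Claude. Autonomous unpublished manuscript

\bigskip
\noindent
{\small
{\bf Abstract}. Landsman, Moretti and van de Ven proved that the tensor powers $M_k(\C)^{\otimes N}$ provide a strict deformation quantization of the state space of $M_k(\C)$. We give a proof that needs no counting of permutations. Their quantization map sends the $N$th power of the affine function $\om\mapsto\om(a)$ to $a^{\otimes N}$. Consequently, the binomial theorem yields an exact formula for the product of two quantized polynomials. It extends the star product of fuzzy projective space from pure states to all states, and its first two terms give the Dirac--Groenewold--Rieffel condition with the optimal error $O(1/N)$.

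We apply the same formula to the ground state of the Curie--Weiss model. Its classical limit, originally obtained with the help of numerical evidence, follows analytically throughout the symmetry-breaking regime, with error $O(N^{-1/2})$.
}

\tableofcontents

\section{Introduction}
This paper contains short proofs of two theorems of Landsman, Moretti and van de Ven \cite{LMV}:
\begin{enumerate}
\item The state space $X_k$ of $M_k(\C)$ has a strict deformation quantization by the tensor powers of $M_k(\C)$ \cite[Theorem 3.4]{LMV};
\item With respect to this quantization, the ground states of the Curie--Weiss model converge to the equal mixture of two classical ground states \cite[Theorem 4.1]{LMV}.
\end{enumerate}
The first is the main result and the second is its application. We derive both from one algebraic identity.

We begin with the relevant notion of quantization, which goes back to Rieffel \cite{Rie89} and is used here in the form of \cite{Lan17,LMV}. Put $\N=\{1,2,\ldots\}$ and $I=\{0\}\cup 1/\N\subset[0,1]$. A {\bf continuous bundle} of $C^*$-algebras $(A_\hbar)_{\hbar\in I}$ is specified by a $C^*$-algebra $A$ of cross-sections $a=(a_\hbar)_{\hbar\in I}$, with pointwise operations and the supremum norm. One requires that each evaluation $A\to A_\hbar$ be surjective, that $\hbar\mapsto\|a_\hbar\|$ be continuous for $a\in A$, and that $A$ be closed under multiplication by $C(I)$. The elements of $A$ are called the continuous cross-sections.

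\begin{definition}\label{def:sdq}
A {\bf strict deformation quantization} over $I$ of a compact Poisson manifold $X$ (possibly with stratified boundary) comprises a continuous bundle of unital $C^*$-algebras with $A_0=C(X)$, a Poisson subalgebra $\tilde A_0\subset C^\infty(X)$ that is dense in $A_0$, and linear maps $Q_\hbar:\tilde A_0\to A_\hbar$, with $Q_0$ the inclusion, such that for all $f,g\in\tilde A_0$:
\begin{itemize}
\item[(a)] $Q_\hbar(1)=1$ and $Q_\hbar(\overline f)=Q_\hbar(f)^*$;
\item[(b)] $\hbar\mapsto Q_\hbar(f)$ is a continuous cross-section;
\item[(c)] the {\bf Dirac--Groenewold--Rieffel condition} holds, that is,
\begin{equation}\label{DGR}
\lim_{N\to\infty}\big\|\,iN[\Q(f),\Q(g)]-\Q(\{f,g\})\,\big\|=0.
\end{equation}
\end{itemize}
\end{definition}

Throughout, $B=M_k(\C)$ with unit $I_k$, its state space is $X_k=S(B)$, and the fibers are
\begin{equation}\label{fibers}
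A_0=C(X_k),\qquad A_{1/N}=B^{\otimes N}.
\end{equation}
Let $S_N:B^{\otimes N}\to B^{\otimes N}$ be the average over all permutations of the tensor factors, and for $M\leq N$ put
\begin{equation}
S_{M,N}(c)=S_N\big(c\otimes I_k^{\otimes(N-M)}\big),\qquad c\in B^{\otimes M}.
\end{equation}
A sequence $(a_{1/N})$ is {\bf symmetric} if, for some $M$ and $c$, it equals $S_{M,N}(c)$ for all $N\geq M$. It is {\bf quasi-symmetric} if $\limsup_N\|a_{1/N}-a'_{1/N}\|$ can be made arbitrarily small by the choice of a symmetric sequence $(a'_{1/N})$.\footnote{In \cite{LMV} each term of a quasi-symmetric sequence is also required to be permutation invariant. This selects the subbundle with fibers $S_N(B^{\otimes N})$. The quantization maps take values in that subbundle, so our results hold under either convention.} The continuous cross-sections are the quasi-symmetric sequences, completed at $\hbar=0$ by
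\begin{equation}\label{a0}
a_0(\om)=\lim_{N\to\infty}\om^{\otimes N}(a_{1/N}),\qquad \om\in X_k.
\end{equation}
That this defines a continuous bundle was known before \cite{LMV}, see \cite{RW} and \cite[Theorem 8.4]{Lan17}. We nevertheless include a short proof in Appendix \ref{app}.

The difficulty lies in condition (c). The proof in \cite{LMV} expands the commutator as a sum over permutations, sorts these by the number of sites at which the two operators overlap, and then counts and estimates each class. Expansions by overlap, and the emergence of the Poisson bracket from rescaled commutators, go back to the work on mean-field systems in \cite{Bona,RW,DW}. Drago and van de Ven \cite{DV} use overlap estimates for averages over cyclic permutations.

We instead test the product on operators $a^{\otimes N}$, for which there is nothing to count:
\begin{equation}
a^{\otimes N}\,b^{\otimes N}=(ab)^{\otimes N}.
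\end{equation}
The right-hand side is the quantization of $\om\mapsto\om(ab)^N$. Write $\om(ab)$ as $\om(a)\om(b)$ plus a covariance, and expand the $N$th power. The result is an exact product formula (Lemma \ref{lem:product}), whose term of order $1/N$ contains the Poisson bracket.

This computation has a close predecessor. Balachandran, Dolan, Lee, Martin and O'Connor \cite[\S6]{BDLMO}, generalizing work of Pre\v{s}najder \cite{Pre} on the sphere, obtained the star product of fuzzy $\mathbb{CP}^{k-1}$ by a binomial expansion in the covariance, with the same coefficients as ours. The form of the product and the idea of this expansion are theirs. They treat functions of \emph{pure} states and operators on the symmetric subspace of $(\C^k)^{\otimes N}$. What we add is that purity is unnecessary: the formula is an identity between the operators $\Q(f)$ of \cite{LMV} on the whole tensor product, and as such it settles (c) at once.\footnote{In statistical language $\Q(f)$ is a quantum $U$-statistic \cite{GB}. The expectation of our product formula in a product state is a version of Hoeffding's variance formula \cite{Hoe}. The polarization argument we use is also standard; see e.g.\ \cite{DGP} for its use with permutation-invariant operators.}

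The proof of the second theorem in \cite{LMV} uses coherent spin states and a numerically supported assumption. An analytic treatment through Berezin quantization of the sphere was later given by van de Ven \cite{vdV}, and the two quantizations were compared in \cite{MV}. Our argument starts from the usual variational comparison with a product state, as in \cite{FSV,RW}, and finishes with a division of polynomials.

Section \ref{sec:structures} fixes notation. The main result is Theorem \ref{mainfirst}, proved in \S\ref{sec:proof}, and the application is Theorem \ref{mainsecond}. No result of \cite{LMV} is used. For operators, $O(N^{-s})$ refers to the norm, with constants that may depend on the polynomials involved but not on $N$.

\section{Structures on $B=M_k(\C)$}\label{sec:structures}
\subsection{Polynomials on the state space}
Each $a\in B$ defines an affine function $\hat a(\om)=\om(a)$ on $X_k$. Choose a basis $b_1,\ldots,b_n$ of the traceless hermitian matrices, where $n=k^2-1$, and put $x_j=\hat b_j$. These coordinates identify $X_k$ with a compact convex subset of $\R^n$. Its interior is non-empty, because every hermitian matrix of unit trace near $I_k/k$ is a density matrix. Hence a polynomial is determined by its restriction to $X_k$, and degrees and partial derivatives $\partial_j=\partial/\partial x_j$ are well defined on
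\begin{equation}
\tilde A_0=\C[x_1,\ldots,x_n]\subset C(X_k).
\end{equation}
This algebra is dense by the Stone--Weierstrass theorem. Since $I_k,b_1,\ldots,b_n$ is a basis of $B$, the functions $\hat a$ are exactly the polynomials of degree at most one.

\subsection{Poisson structure and covariance}
Let $C^\infty(X_k)$ consist of the restrictions of smooth functions on $\R^n$. The canonical Poisson bracket is the Lie--Poisson bracket determined by $\{\hat a,\hat b\}=i\widehat{[a,b]}$, namely\footnote{This is the intrinsic definition at the end of \cite[\S2.3]{LMV}. The expression in structure constants earlier in that subsection has the opposite sign; to use it, replace $i$ by $-i$ in \eqref{DGR}.}
\begin{equation}\label{bracket}
\{f,g\}=\sum_{j,l=1}^n i\widehat{[b_j,b_l]}\;\partial_jf\,\partial_lg.
\end{equation}
Evidently $\tilde A_0$ is a Poisson subalgebra. The {\bf covariance} of $a,b\in B$ is the polynomial
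\begin{equation}
\Gamma(a,b)=\widehat{ab}-\hat a\,\hat b.
\end{equation}
It is bilinear and vanishes when either argument is $I_k$. Therefore, with $\Gamma_{jl}=\Gamma(b_j,b_l)$,
\begin{equation}\label{Gamma}
\sum_{j,l}\Gamma_{jl}\,\partial_j\hat a\,\partial_l\hat b=\Gamma(a,b).
\end{equation}
For $f,g\in\tilde A_0$ define $C_0(f,g)=fg$ and, for $r\geq1$,
\begin{equation}
C_r(f,g)=\sum_{j_1,l_1,\ldots,j_r,l_r}\Gamma_{j_1l_1}\cdots\Gamma_{j_rl_r}\,
(\partial_{j_1}\cdots\partial_{j_r}f)\,(\partial_{l_1}\cdots\partial_{l_r}g).
\end{equation}
These are polynomials, and they vanish once $r$ exceeds the degree of $f$ or of $g$. As $\Gamma_{jl}-\Gamma_{lj}=\widehat{[b_j,b_l]}$, we have
\begin{equation}\label{C1}
i\big(C_1(f,g)-C_1(g,f)\big)=\{f,g\}.
\end{equation}

\section{Strict deformation quantization of $S(M_k(\C))$}
\subsection{Quantization maps}
Following \cite{LMV}, define linear maps $\Q:\tilde A_0\to B^{\otimes N}$ by $\Q(1)=I_k^{\otimes N}$ and
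\begin{equation}\label{defQ}
\Q(x_{j_1}\cdots x_{j_L})=
\begin{cases}
S_{L,N}(b_{j_1}\otimes\cdots\otimes b_{j_L}), & L\leq N,\\
0, & L>N.
\end{cases}
\end{equation}
Since $S_N$ is a contraction, for each fixed $f\in\tilde A_0$ we have
\begin{equation}\label{bounded}
\sup_N\|\Q(f)\|<\infty.
\end{equation}
Moreover, for arbitrary $a_1,\ldots,a_M\in B$ and $M\leq N$,
\begin{equation}\label{multi}
\Q(\hat a_1\cdots\hat a_M)=S_{M,N}(a_1\otimes\cdots\otimes a_M).
\end{equation}
Indeed, both sides are symmetric and multilinear in $a_1,\ldots,a_M$, and by \eqref{defQ} they agree on the basis $I_k,b_1,\ldots,b_n$. In particular,
\begin{equation}\label{power}
\Q(\hat a^N)=a^{\otimes N}.
\end{equation}

\begin{theorem}\label{mainfirst}
For every $k$, the following form a strict deformation quantization of $X_k=S(M_k(\C))$ in the sense of Definition \ref{def:sdq}:
\begin{enumerate}
\item the bundle \eqref{fibers}, with the continuous cross-sections described in the Introduction;
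\item the polynomial algebra $\tilde A_0$, with the bracket \eqref{bracket};
\item the maps $\Q$ of \eqref{defQ}.
\end{enumerate}
Furthermore, the norm in \eqref{DGR} is $O(1/N)$.
\end{theorem}

\subsection{Proof of Theorem \ref{mainfirst}}\label{sec:proof}
\begin{lemma}\label{lem:product}
If $f,g\in\tilde A_0$ have degree at most $N$, then
\begin{equation}\label{product}
\Q(f)\,\Q(g)=\sum_{r=0}^N\frac{(N-r)!}{N!\,r!}\;\Q\big(C_r(f,g)\big).
\end{equation}
\end{lemma}
\begin{proof}
The powers $\hat a^N$, $a\in B$, span the polynomials of degree at most $N$. To see this, take $u_1,\ldots,u_N\in\{1,x_1,\ldots,x_n\}$ in the polarization identity
\[
N!\,u_1\cdots u_N=\sum_{T\subset\{1,\ldots,N\}}(-1)^{N-|T|}\Big(\sum_{p\in T}u_p\Big)^N .
\]
As \eqref{product} is bilinear, we may therefore assume $f=\hat a^N$ and $g=\hat b^N$. The derivatives $\partial_j\hat a$ and $\partial_l\hat b$ are constants, so the chain rule and \eqref{Gamma} give
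\[
C_r(f,g)=\Big(\frac{N!}{(N-r)!}\Big)^2\,\Gamma(a,b)^r\,(\hat a\hat b)^{N-r}.
\]
By the binomial theorem,
\[
\sum_{r=0}^N\frac{(N-r)!}{N!\,r!}\,C_r(f,g)
=\sum_{r=0}^N\binom Nr\Gamma(a,b)^r(\hat a\hat b)^{N-r}
=\big(\widehat{ab}\big)^N.
\]
Applying $\Q$ and using \eqref{power}, we find that the right-hand side of \eqref{product} is $(ab)^{\otimes N}$. The left-hand side is $a^{\otimes N}b^{\otimes N}$, which is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainfirst}]
Condition (a) is immediate from \eqref{defQ}, because the $b_j$ are hermitian. For (b), let $M\geq1$ be at least the degree of $f$. Then $f$ is a linear combination of products $\hat a_1\cdots\hat a_M$. By \eqref{multi} the sequence $(\Q(f))$ is symmetric, and
\begin{equation}\label{symbol}
\om^{\otimes N}(\Q(f))=f(\om)\qquad(\om\in X_k,\ N\geq\deg f).
\end{equation}
Thus its value \eqref{a0} at $\hbar=0$ is $f$.

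For (c), fix $f$ and $g$. The polynomials $C_r(f,g)$ do not depend on $N$, and only finitely many are non-zero. Their coefficients in \eqref{product} are $1$ for $r=0$, then $1/N$ for $r=1$, and at most $1/(N(N-1))$ for $r\geq2$. Hence, by \eqref{bounded},
\begin{equation}\label{expansion}
\Q(f)\Q(g)=\Q(fg)+\frac1N\,\Q\big(C_1(f,g)\big)+O(N^{-2}).
\end{equation}
Subtract the same equation with $f$ and $g$ exchanged, and multiply by $iN$. By \eqref{C1}, the result is
\[
iN[\Q(f),\Q(g)]=\Q(\{f,g\})+O(1/N).\qedhere
\]
\end{proof}

\begin{remark}
{\em The rate cannot be improved. Take $k=2$ and the Pauli matrices $b_j=\sigma_j$, with coordinates $x,y,z$. Then $\Gamma_{12}=iz-xy$ and $\Gamma_{21}=-iz-xy$, so \eqref{product} gives, for $N\geq3$,
\[
iN[\Q(x^2),\Q(y^2)]-\Q(\{x^2,y^2\})=\frac{8}{N-1}\,\Q(xyz).
\]
By \eqref{symbol}, $\|\Q(xyz)\|\geq\|xyz\|_\infty>0$. \hfill$\blacksquare$}
\end{remark}

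\section{Application to the Curie--Weiss model}
Now let $k=2$ and $b_j=\sigma_j$, so that $X_2$ is the closed unit ball of $\R^3$ with coordinates $(x_1,x_2,x_3)=(x,y,z)$. Writing $\sigma_j(p)$ for $\sigma_j$ acting on site $p$, put
\begin{equation}
s_j=\Q(x_j)=\frac1N\sum_{p=1}^N\sigma_j(p).
\end{equation}
With unit coupling and transverse field $\lambda\in(0,1)$ (denoted by $B$ in \cite{LMV}), the quantum and classical {\bf Curie--Weiss Hamiltonians} are
\begin{equation}
h_{1/N}=-\tfrac12s_3^2-\lambda s_1,\qquad h_0=-\tfrac12z^2-\lambda x.
\end{equation}
By \eqref{expansion}, $h_{1/N}=\Q(h_0)+O(1/N)$.

\subsection{Classical limit and spontaneous symmetry breaking}
Set $q=x^2+y^2+z^2-1$, which is non-positive on $X_2$. The identity
\begin{equation}\label{squares}
2h_0+1+\lambda^2=(x-\lambda)^2+y^2-q
\end{equation}
shows that $h_0$ attains its minimum $-\frac12(1+\lambda^2)$ exactly at the two points
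\begin{equation}
\mathbf x_\pm=\big(\lambda,0,\pm\sqrt{1-\lambda^2}\big).
\end{equation}
They are exchanged by the $\Z_2$-symmetry $(x,y,z)\mapsto(x,-y,-z)$ of $h_0$, so each of them breaks it. The quantum ground state is symmetric, and it converges to their mixture.

\begin{theorem}\label{mainsecond}
Let $0<\lambda<1$. For each $N$, the Hamiltonian $h_{1/N}$ has a unit ground state vector $\Psi_N$ that is unique up to a phase, and for every $f\in\tilde A_0$,
\begin{equation}
\langle\Psi_N,\Q(f)\Psi_N\rangle=\tfrac12\big(f(\mathbf x_+)+f(\mathbf x_-)\big)+O(N^{-1/2}).
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{mainsecond}}
We use the Perron--Frobenius theorem in the following form \cite[Theorem 8.4.4]{HJ}: the largest eigenvalue of an irreducible real symmetric matrix with non-negative entries is simple and has a strictly positive eigenvector.\footnote{Uniqueness of the Curie--Weiss ground state is well known, see \cite{IL} and \cite[\S4.1]{LMV}.}

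\begin{proof}
{\em Symmetry.} Consider $h_{1/N}$ in the product basis of eigenvectors of $\sigma_3$. Its off-diagonal entries are $-\lambda/N$ between configurations that differ at one site, and zero otherwise. So Perron--Frobenius applies to $c-h_{1/N}$ for large $c$. The ground state is therefore unique, and we may take $\Psi_N$ strictly positive.

Permutations of the sites and the spin flip $U=\sigma_1^{\otimes N}$ commute with $h_{1/N}$ and permute the basis vectors, so they fix $\Psi_N$. Now $Us_3U=-s_3$. Also, $\sum_j\sigma_j\otimes\sigma_j-1=2(F-1)$, where $F$ exchanges the two factors of $\C^2\otimes\C^2$. For $N\geq2$, the operator $\Q(q)$ is thus the average of $2(F-1)$ over all pairs of sites. It follows that
\begin{equation}\label{symm}
\langle\Psi_N,s_3\Psi_N\rangle=0,\qquad \Q(q)\Psi_N=0.
\end{equation}

{\em Energy.} Let $\om_+$ be the state with coordinates $\mathbf x_+$. The variational principle and \eqref{symbol} give
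\[
\langle\Psi_N,h_{1/N}\Psi_N\rangle\leq\om_+^{\otimes N}(h_{1/N})=-\tfrac12(1+\lambda^2)+O(1/N).
\]
On the other hand, applying $\Q$ to \eqref{squares} and using \eqref{expansion}, we obtain
\[
2h_{1/N}+1+\lambda^2=(s_1-\lambda)^2+s_2^2-\Q(q)+O(1/N).
\]
Taking the expectation in $\Psi_N$ and using \eqref{symm}, we conclude that
\begin{equation}\label{small}
\|(s_1-\lambda)\Psi_N\|^2+\|s_2\Psi_N\|^2=O(1/N).
\end{equation}

{\em Division.} Modulo $x-\lambda$ and $y$, the polynomial $q$ equals $z^2-(1-\lambda^2)$. Division with remainder therefore gives $\alpha,\beta\in\C$ and $f_1,f_2,f_3\in\tilde A_0$ with
\[
f=\alpha+\beta z+f_1\,(x-\lambda)+f_2\,y+f_3\,q.
\]
Evaluation at $\mathbf x_\pm$ shows that $\alpha=\frac12(f(\mathbf x_+)+f(\mathbf x_-))$. By \eqref{expansion},
\begin{align*}
\Q(f)=\alpha+\beta s_3&+\Q(f_1)(s_1-\lambda)+\Q(f_2)\,s_2\\
&+\Q(f_3)\Q(q)+O(1/N).
\end{align*}
In view of \eqref{bounded}, \eqref{symm} and \eqref{small}, the expectation of the right-hand side in $\Psi_N$ is $\alpha+O(N^{-1/2})$.
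\end{proof}

\appendix
\section{Proof of the continuity of the bundle}\label{app}
The following known result \cite{RW,Lan17} supplies the bundle in Theorem \ref{mainfirst}. Its proof uses only \eqref{bounded}, \eqref{multi}, \eqref{symbol}, \eqref{expansion} and Gelfand theory, none of which depends on the bundle.

\begin{proposition}
The limit \eqref{a0} exists for every quasi-symmetric sequence, and the resulting cross-sections define a continuous bundle of $C^*$-algebras with fibers \eqref{fibers}.
\end{proposition}
\begin{proof}
Let $\mathcal C$ be the $C^*$-algebra of bounded sequences $a_{1/N}\in B^{\otimes N}$ modulo the sequences that tend to zero. The norm of a class $[a_{1/N}]$ is $\limsup_N\|a_{1/N}\|$. By \eqref{expansion}, the map $\pi(f)=[\Q(f)]$ is a unital $*$-homomorphism $\tilde A_0\to\mathcal C$. The closure $D$ of its image is thus a commutative $C^*$-algebra.

Let $\chi$ be a character of $D$. The maps $a\mapsto\Q(\hat a)=S_{1,N}(a)$ are positive and unital, so $\om(a)=\chi(\pi(\hat a))$ is a state on $B$. By multiplicativity, $\chi(\pi(f))=f(\om)$ for all $f\in\tilde A_0$. Hence $\|\pi(f)\|\leq\|f\|_\infty$. Conversely, \eqref{symbol} gives $\|\Q(f)\|\geq\|f\|_\infty$ for $N\geq\deg f$. Therefore
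\begin{equation}\label{norm}
\lim_{N\to\infty}\|\Q(f)\|=\|f\|_\infty,
\end{equation}
and $\pi$ extends to an isomorphism $C(X_k)\to D$.

By \eqref{multi}, a sequence is symmetric precisely when it agrees with some $(\Q(f))$ for large $N$. The quasi-symmetric sequences are thus the bounded sequences whose class lies in $D$. They form a $C^*$-algebra, which maps homomorphically onto $C(X_k)$ by $a_0=\pi^{-1}[a_{1/N}]$. For every polynomial $f$ we have
\[
\limsup_N\|a_{1/N}-\Q(f)\|=\|a_0-f\|_\infty.
\]
Letting $f$ approach $a_0$, we deduce \eqref{a0} from \eqref{symbol}, and $\|a_{1/N}\|\to\|a_0\|_\infty$ from \eqref{norm}. Finally, every sequence that tends to zero is quasi-symmetric. This gives surjectivity of the evaluation at each $1/N$, as well as closure under multiplication by $C(I)$.
\end{proof}

\end{document}
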